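# A short proof that every finite horizon Sinai billiard map has a unique measure of maximal entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Climenhaga and Day proved that every finite horizon Sinai billiard map has a unique measure of maximal entropy, and that this measure is multiply mixing, fully supported, and has local product structure. We give a short proof from classical facts about billiards. It also shows that the measure is Bernoulli, which they left open.

## 1. Statement and previous work

Place finitely many disjoint closed convex scatterers on $\mathbb T^2$, with $C^3$ boundaries of positive curvature. Assume *finite horizon*: every ray meets the interior of a scatterer. The collision space $M$ is a finite union of cylinders with the usual coordinates $(r,\varphi)$, $|\varphi|\le\pi/2$. The collision map $T\colon M\to M$, which counts tangential collisions, is a Borel bijection. Put
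$$S_0=\{|\varphi|=\pi/2\},\qquad S_{\pm n}=\bigcup_{k=0}^nT^{\mp k}S_0,\qquad S=S_{-1}\cup S_1 .$$
Let $M'$ be the set of points whose orbits never meet $S_0$.

Let $A$ be the finite set of components of $M\setminus S$. If $T^kx\notin S$, the *symbol of $x$ at time $k$* is the component containing $T^kx$. This defines a coding $c\colon M'\to A^{\mathbb Z}$ and a subshift $X=\overline{c(M')}$, with shift map $\sigma$.

The *past* and *future* of $\xi\in A^{\mathbb Z}$ are $(\xi_k)_{k\le0}$ and $(\xi_k)_{k\ge1}$. We regard $A^{\mathbb Z}$ as the product of the spaces of pasts and futures, and write $m^-,m^+$ for the marginals of a measure $m$. A *rectangle* is a product set contained in $X$ on which $\xi_0$ is constant.

**Theorem 1.** *The map $T$ has a unique measure of maximal entropy (MME) $\mu$. It is positive on nonempty open sets. It is Bernoulli, hence mixing of all orders. It has local product structure: $\mu(M')=1$, and $m=c_*\mu$ is carried by countably many rectangles of positive measure, on each of which it is equivalent to $m^-\otimes m^+$.*

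On $M'$ our coding is that of Climenhaga and Day [CD]. Our rectangles are rectangles in their shift space, so the last assertion gives local product structure in their sense.

**Previous work.** Baladi and Demers [BD] proved existence, uniqueness, full support and the Bernoulli property under a sparse recurrence condition. Without that condition, Lima, Obata and Poletti [LOP] proved that there is at most one *adapted* MME, and Carrand [Ca] proved existence. Climenhaga and Day [CD] proved Theorem 1 with "multiply mixing" in place of "Bernoulli". To my knowledge theirs is the only previous proof of unconditional uniqueness.

**What is new.** The unconditional Bernoulli property is new, and the proof is simpler in three ways.

1. The key estimate is that $X$ has at most $Ce^{nh}$ words of length $n$, where $h$ is its entropy. In [BD, CD] this comes from showing that a definite proportion of curves, then of singularity curves, and then of cells are long. We derive it from two elementary inequalities about diameters of cells (§5).
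2. A direct shadowing argument (§4) replaces the families of Cantor rectangles imported in [BD, CD]. Distortion bounds and absolute continuity of the invariant foliations are not needed beyond their role in Sinai's mixing theorem.
3. We take the MME to be a limit of word frequencies. The counting estimate alone implies that it dominates every ergodic MME and is equivalent to the product of its marginals restricted to $X$ (§6). This replaces the Hausdorff measures, conditional entropy estimates, lower Gibbs bounds and separate uniqueness argument of [CD].

No result proved in [BD] or [CD] is assumed in the proof of Theorem 1. An appendix recovers the other main result of [CD], on the growth of unstable curves. We do not reprove their description of $\mu$ by Hausdorff measures.

**Borrowed ideas.** The geometric lemmas of §3 are essentially known ([CM, §4.11], [BD, §3], [CD, §3]) and are reproved here. Cutting a word at its last long prefix is the standard growth lemma device, used in [BD, CD]. The tail estimate in §4 goes back to Sinai and Chernov [SC]. Restricting a product measure to $X$ is the idea of [CD]. The count of typical words in §6 follows Bowen [Bo]; see also Pavlov [Pa]. The passage from absolute continuity to the weak Bernoulli property is due to Ledrappier [Le]; see also [Br, Be].

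## 2. The classical facts used

We measure distances and lengths with $|dr|+|d\varphi|$. A *strip* is the universal cover of a cylinder of $M$. Two points of a strip are in *increasing position* if $\Delta r\,\Delta\varphi\ge0$, and in *decreasing position* if $\Delta r\,\Delta\varphi\le0$.

A curve is a nondegenerate arc, with or without endpoints. It is *increasing* if any two points of its lift are in increasing position. It is a *u-curve* if all chords of its lift have slope in
$$[\kappa_1,\kappa_2]=[\mathcal K_{\min},\ \mathcal K_{\max}+1/\tau_{\min}],$$
where $\mathcal K$ is the curvature and $\tau$ the flight time. The lengths of u-curves are uniformly bounded. *Decreasing curves* and *s-curves* are defined with the opposite signs.

The isometry $(r,\varphi)\mapsto(r,-\varphi)$ conjugates $T$ to $T^{-1}$, so each statement below has a time-reversed version. We use three facts about billiards.

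**(F1) Hyperbolicity** [CM, §§2.11, 4.4]. The map $T$ is $C^1$ near each $x$ with $Tx\notin S_0$. It maps increasing curves that avoid $T^{-1}S_0$ to u-curves. There are $C_0\ge1$ and $\Lambda>1$ such that $|V|\le C_0\Lambda^{-n}|T^nV|$ for every increasing curve $V$ avoiding $S_n$.

This is often stated for u-curves only. It extends to increasing curves because the four entries of $DT$ have the same sign and are bounded away from zero.

**(F2) Singularities** ([CM, Ch. 4]; for Bunimovich's linear bound see [Ch, §5]). The set $M\setminus S$ has finitely many components. The set $S_n$ is the union of $S_0$ and finitely many compact s-curves, which cover $\bigcup_{k=1}^nT^{-k}S_0$. The number of these curves through any one point is $O(n)$, uniformly in the point.

**(F3) Sinai's theorem** [Si], [CM, Ch. 6]. The probability measure $\lambda$ proportional to $\cos\varphi\,dr\,d\varphi$ is invariant and mixing.

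In particular, $M'$ has full $\lambda$-measure and is dense.

A u-curve and an s-curve *cross* if they meet at a point interior to both. By the intermediate value theorem, crossing persists under uniformly small perturbations. For the same reason there is $D\ge1$, depending only on $\kappa_1,\kappa_2$, with the following property.

**(Cr)** If a u-curve extends a length $D\varepsilon$ on both sides of $x$, an s-curve extends $D\varepsilon$ on both sides of $y$, and $d(x,y)\le2\varepsilon$, then the curves cross.

Besides basic entropy theory and martingale convergence, we use two theorems on finite-valued stationary processes.

- The past and future tail σ-algebras agree modulo null sets (Rokhlin–Sinai [RS]).
- Suppose that the total variation distance between the joint law of $(\xi_k)_{k\le0}$ and $(\xi_k)_{k\ge n}$ and the product of their laws tends to $0$. Then the process, called *weak Bernoulli*, is isomorphic to a Bernoulli shift (Friedman–Ornstein [FO]).

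## 3. Cells and words

For $n\ge1$, a *forward cell of order $n$* is a component of $M\setminus S_n$. A *backward cell of order $n$* is a component of $M\setminus S_{-n}$.

**Lemma 2.** *Every cell lifts homeomorphically to a strip, and each lift has the form*
$$\{(r,\varphi): r\in I,\ f(r)<\varphi<g(r)\},\tag{1}$$
*where $I$ is an open interval on which $f<g$ are continuous. The functions $f,g$ are nonincreasing for forward cells and nondecreasing for backward cells.*

*Proof.* Let $z\in S_n\setminus S_0$, and let $k\ge1$ be the first time with $T^kz\in S_0$. By (F1), $T^{-k}$ maps a short arc of $S_0$ around $T^kz$ to an s-curve in $S_n$ with $z$ in its interior. Since $S_n$ is closed, a maximal s-curve in $S_n$ therefore has both endpoints in $S_0$. Call such a curve a *wall*. The walls cover $S_n\setminus S_0$.

Every cylinder meets $S_1\setminus S_0$. Otherwise, in the plane, all nontangential rays leaving one scatterer would hit the same second scatterer, which is absurd. So every cylinder contains a wall. The complement of a wall is simply connected, so cells lift homeomorphically, and their lifts are bounded.

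Now work in a strip. Let $\mathcal F$ be the family of nonincreasing $\kappa_2$-Lipschitz functions $\mathbb R\to[-\pi/2,\pi/2]$ with graph in $S_n$. It contains the constants $\pm\pi/2$ and the walls extended by constants, so its graphs cover $S_n$. Given $(r_0,\varphi_0)\notin S_n$, put
$$f=\sup\{F\in\mathcal F:F(r_0)<\varphi_0\},\qquad g=\inf\{F\in\mathcal F:F(r_0)>\varphi_0\}.$$
Since $S_n$ is closed, $f,g\in\mathcal F$ and $f(r_0)<\varphi_0<g(r_0)$. Let $I$ be the component of $\{f<g\}$ containing $r_0$. The set (1) is open and connected, misses $S_n$, and has its boundary in $S_n$. Hence it is the lifted cell containing $(r_0,\varphi_0)$. Time reversal gives the backward case. ∎

The form (1) has four consequences.

**(a)** *A lifted forward cell and a lifted backward cell have connected intersection.* If their data are $(I,f,g)$ and $(I',f',g')$, monotonicity shows that $\{r\in I\cap I':f<g',\ f'<g\}$ is an interval. The intersection is the region between $\max(f,f')$ and $\min(g,g')$ over this interval.

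**(b)** *If two points of a lifted forward cell are in increasing position, the cell contains the closed coordinate box that they span.* This holds because $f$ and $g$ are nonincreasing.

**(c)** *A backward cell of diameter greater than $3\delta$ contains an increasing curve of length $\delta$.* Any two of its points are joined within it by a vertical segment, an arc of the graph of $(f+g)/2$, and another vertical segment. All three are increasing.

**(d)** *There is $K$ such that each $z\in M$ lies in the closure of at most $Kn$ forward cells of order $n$.* Take a small square about $z$ that meets only those curves of (F2) which pass through $z$. By (1), for small $\varepsilon$ each cell in question meets one of the two vertical sections of the square at $r(z)\pm\varepsilon$. The curves cut each section into $O(n)$ pieces.

For a word $w$ of length $n\ge1$, let $Z_w^+$ be the set of points whose symbols at times $1,\dots,n$ spell $w$. Then $Z_w^-=T^{n+1}Z_w^+$ is the set of points whose symbols at times $-n,\dots,-1$ spell $w$. Put $L_n=\{w\in A^n:Z_w^+\neq\emptyset\}$.

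**Lemma 3.** *The sets $Z_w^+$, $w\in L_n$, are the forward cells of order $n+1$. The sets $Z_w^-$ are the backward cells of order $n+1$.*

*Proof.* The sets $Z_w^+$ are open and partition $M\setminus S_{n+1}$, which $T^{n+1}$ maps homeomorphically onto $M\setminus S_{-n-1}$. So it suffices to show that they are connected. This is clear for $Z_a^+=T^{-1}a$ with $a\in A$.

For the inductive step, note that $Z^+_{aw}=T^{-1}(a\cap Z_w^+)$. If this is nonempty, then $a$ and $Z_w^+$ lie in the same forward cell of order one. Fix a lift $P$ of that cell. Inside $P$, the set $Z_w^+$ lifts to a lifted forward cell $P^+$. The lift of $a$ in $P$ lies in a lifted backward cell $P^-$ of order one. It equals $P\cap P^-$, since that set is connected by (a) and misses $S$. Thus $a\cap Z_w^+$ lifts to $P^-\cap P^+$, which is connected by (a). ∎

Since $M'$ is dense, $L=\bigcup_n L_n$ is the language of $X$. Put $p_n=\#L_n$, $p_0=1$, and $h=\lim\frac1n\log p_n$. Submultiplicativity gives $p_n\ge e^{nh}$.

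Fix a lift of each symbol, and use it to define the relative position of two points of that symbol. Suppose that $x,y$ have the same symbols at times $0,\dots,n$. They lie in one lifted forward cell of order one, so by Lemma 3 they lie in one lifted forward cell of order $n+1$. Applying (b), and then (F1) to the diagonal of the box, gives a constant $C_1$ with the following property.

**(e)** *If $x,y$ have the same symbols at times $0,\dots,n$ and are in increasing position, then their box lies in one forward cell of order $n+1$, and $d(x,y)\le C_1\Lambda^{-n}$.*

By time reversal, the same distance bound holds for points in decreasing position with the same symbols at times $-n,\dots,0$. Hence any two points with the same symbols at times $-n,\dots,n$ are within $C_1\Lambda^{-n}$. Comparing areas gives $p_{2n+1}\ge\text{const}\cdot\Lambda^{2n}$, so $h>0$.

It also follows that $c$ is injective and that $c^{-1}$ extends to a continuous map $\pi\colon X\to M$. Since $c$ is continuous on $M'$, we have $c(M')=\pi^{-1}(M')$.

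For $x\in M'$, let $W^u(x)$ be the set of points of $M$ having the same symbols as $x$ at all times $k\le0$. Define $W^s(x)$ in the same way with $k\ge0$. We call these sets the *leaves* of $x$. They are disjoint from $S$.

**Lemma 4.** *The leaf $W^u(x)$ is a point or a u-curve. The leaf $W^s(x)$ is a point or an s-curve.*

*Proof.* It suffices to join any two distinct $y,z\in W^u(x)$ by a u-curve in $W^u(x)$. The points $T^{-n}y$ and $T^{-n}z$ are distinct and have the same past. By the reversed form of (e), they are not in decreasing position. Let $B_n$ be their box.

By (e), $T^nB_n$ is compact, and its points have the symbols of $x$ at times $-n+1,\dots,0$. The image $\gamma_n$ of the diagonal of $B_n$ is a u-curve from $y$ to $z$.

For $N>n$, the curve $T^{-n}\gamma_N$ is a u-curve inside one symbol, joining the corners of $B_n$. So it lies in $B_n$, that is, $\gamma_N\subset T^nB_n$. By Arzelà–Ascoli, a subsequence of the $\gamma_N$ converges to a u-curve from $y$ to z inside $\bigcap_nT^nB_n\subset W^u(x)$. ∎

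## 4. Connecting two curves

**Lemma 5.** *Let $V$ be a compact u-curve and $W$ a compact s-curve, both disjoint from $S$. For every large $n$ there is a compact subarc $V'\subset V$ such that $V',TV',\dots,T^nV'$ avoid $S$ and $T^nV'$ crosses $W$.*

*Proof.* We use mixing to find an orbit from near $V$ to near $W$ that keeps away from $S$, and then shadow it.

*Growing a curve.* Let $\rho>0$ and $\rho_k=C_0\Lambda^{k-n}\rho$. Suppose that a u-curve extends $\rho_0$ on both sides of $y$, and that $d(T^ky,S)>\rho_k$ for $0\le k\le n$. We claim that it has a subarc through $y$ whose $k$th image lies within $\rho_k$ of $T^ky$ for $0\le k\le n$, and whose $n$th image extends $\rho$ on both sides of $T^ny$.

To see this, move a point $z$ along the curve away from $y$, in either direction. As long as the images of the arc $[y,z]$ at times $0,\dots,n$ avoid $S$ and the $n$th is shorter than $\rho$, (F1) shows that the $k$th is shorter than $\rho_k$. Thus $z$ does not reach the end of the curve, and each image stays in a compact ball disjoint from $S$. So the motion continues until the $n$th image has length $\rho$, which proves the claim.

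*Finding an orbit.* Put $J=2C_0D$. For each $N$, the set $V\cap S_{N+1}$ is finite by (F2). Choose a compact set $V_*\subset V\setminus S_{N+1}$ that omits the endpoints of $V$ and has at least half its length. For small $\varepsilon$, the $\varepsilon$-neighbourhood of $V_*$ has $\lambda$-measure at least $b\varepsilon$, with $b>0$ independent of $N$.

The $t$-neighbourhood of $S$ has measure $O(t)$. By invariance, the points $x$ with $d(T^kx,S)\le J\varepsilon\Lambda^{-k}$ for some $k>N$ have total measure $O(\varepsilon\Lambda^{-N})$. Fix $N$ so that this is less than $b\varepsilon$. For $0\le k\le N$, the map $T^k$ is continuous near $V_*$, and $T^kV_*$ misses $S$. Hence for all small $\varepsilon$ the set
$$E=\{x: d(x,V_*)\le\varepsilon,\ \ d(T^kx,S)>J\varepsilon\Lambda^{-k}\text{ for all }k\ge0\}$$
has positive measure.

Define $W_*$ and $E'$ in the same way from $W$ and $T^{-1}$. Fix $\varepsilon$ so small that $E$ and $E'$ have positive measure, and $V_*,W_*$ are more than $2J\varepsilon$ from the endpoints of $V,W$ respectively. By (F3), for every large $n$ there is $x\in E\cap T^{-n}E'$. It satisfies
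$$d(T^kx,S)>J\varepsilon\max(\Lambda^{-k},\Lambda^{k-n})\qquad(0\le k\le n).\tag{2}$$

*Shadowing.* Apply the time-reversed claim, with $\rho=D\varepsilon$, to a straight s-curve through $T^nx$. We obtain an s-curve extending $D\varepsilon$ on both sides of $x$, all of whose points $y$ satisfy
$$d(T^ky,T^kx)\le\tfrac12J\varepsilon\Lambda^{-k}\qquad(0\le k\le n).\tag{3}$$
By (Cr), one such $y$ lies on $V$. It is within $(D+1)\varepsilon\le J\varepsilon$ of $V_*$, so $V$ extends $J\varepsilon$ on both sides of it.

By (2) and (3), $d(T^ky,S)>\frac12J\varepsilon\Lambda^{k-n}$. So the claim applies to $V$ and $y$ with $\rho=D\varepsilon$. It gives a subarc $V'$ whose images avoid $S$ up to time $n$, with $T^nV'$ extending $D\varepsilon$ on both sides of $T^ny$. For large $n$, (3) puts $T^ny$ within $2\varepsilon$ of $W_*$. By (Cr), $T^nV'$ crosses $W$. ∎

**Corollary 6.** *For every $\delta>0$ there is $N$ with the following property. If $V$ is an increasing curve and $W$ a decreasing curve, both of length $\delta$ and disjoint from $S_0$, then $T^jz\in W$ for some $1\le j\le N$ and some $z\in V\setminus S_j$.*

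*Proof.* Otherwise there are pairs $V_i,W_i$ for which no $j\le i$ works. Parametrize them by arclength, and pass to a subsequence converging uniformly to monotone curves $V,W$. These still have length $\delta$, because arclength is $r+\varphi$ on increasing curves and $r-\varphi$ on decreasing ones.

By (F2), $V$ has a compact subarc $\hat V$ avoiding $\bigcup_{k=1}^3T^{-k}S_0$. Then $T^2$ is continuous near $\hat V$, and $T^2\hat V$ is a u-curve disjoint from $S$. Choose $\hat W\subset W$ symmetrically. Apply Lemma 5 to $T^2\hat V$ and $T^{-2}\hat W$, with one fixed $n$.

All the iterates involved are continuous near the arcs in question. So for large $i$ the crossing persists for the corresponding subarcs of $V_i$ and $W_i$, with no intermediate tangency. Thus $j=n+4$ works for all large $i$, a contradiction. ∎

## 5. Counting words

**Proposition 7.** *There is $C$ such that $p_n\le Ce^{nh}$ for all $n$.*

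*Proof.* Since $h>0$, we can fix $\ell\ge2$ with $|A|K\ell\le e^{\ell h/2}$. By (d) and the Lebesgue number lemma, there is $\delta>0$ such that every set of diameter at most $3\delta$ meets at most $K\ell$ forward cells of order $\ell$.

Call $w\in L$ *long* if $\operatorname{diam}Z_w^->3\delta$, and *short* otherwise. The empty word counts as long. Let $q_n$ be the number of long words of length $n$.

*A short word has few extensions.* If $wv\in L$ and $|v|=\ell$, then $v$ lists the symbols at times $0,\dots,\ell-1$ of a point of $Z_w^-$. So $v$ is determined by its first letter and a forward cell of order $\ell$ meeting $Z_w^-$. For short $w$ there are at most $e^{\ell h/2}$ choices.

Now cut each word of $L_n$ after its longest long prefix. The remainder, if nonempty, consists of one letter, then blocks of length $\ell$ each following a short prefix, and then fewer than $\ell$ letters. Hence
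$$p_n\le|A|^{\ell}\sum_{k=0}^nq_k\,e^{(n-k)h/2}.\tag{4}$$

*Long words can be joined.* By time reversal, exactly $q_n$ words $v\in L_n$ have $\operatorname{diam}Z_v^+>3\delta$. Take such a $v$ and a long $w\in L_n$. By (c), $Z_w^-$ contains an increasing curve of length $\delta$, and $Z_v^+$ contains a decreasing one. Corollary 6 gives $1\le j\le N$ and $z\in Z_w^-\setminus S_j$ with $T^jz\in Z_v^+$. Thus $wuv\in L$ for some word $u$ of length $j+1$. Therefore
$$q_n^2\le\sum_{j=1}^Np_{2n+j+1}\le N|A|^{N+1}p_{2n}.\tag{5}$$
This also holds for $n=0$.

For $t>h$, the numbers $P=\sup_np_ne^{-nt}$ and $Q=\sup_nq_ne^{-nt}$ are finite. By (4) and (5),
$$P\le C_2Q,\qquad Q^2\le C_3P,$$
where $C_2=|A|^\ell/(1-e^{-h/2})$ and $C_3=N|A|^{N+1}$. So $P\le C_2^2C_3$, a bound independent of $t$. Let $t\downarrow h$. ∎

## 6. Subshifts with at most $Ce^{nh}$ words

This section does not use billiards. Write $[v]$ for the cylinder of a word $v$. Given a past $\alpha$, a word $u$ and a future $\beta$, let $\alpha u\beta$ be the sequence with past $\alpha$ and future $u\beta$.

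**Proposition 8.** *Let $X$ be a subshift of entropy $h$ with $p_n\le Ce^{nh}$ for all $n\ge0$. Then $X$ carries an invariant probability measure $m$ of entropy $h$ with the following properties.*

1. *$m[v]\le C^2e^{-|v|h}$ for every word $v$.*
2. *Every ergodic measure $\nu$ of entropy $h$ satisfies $\nu\ll m$.*
3. *Let $u$ be a word, possibly empty, and let $G$ be a Borel set of pairs $(\alpha,\beta)$ with $\alpha u\beta\in X$. If $(m^-\otimes m^+)(G)>0$, then $m\{\alpha u\beta:(\alpha,\beta)\in G\}>0$.*
4. *$m\ll m^-\otimes m^+$.*

*Proof.* Let $\operatorname{occ}(v,w)$ be the number of occurrences of $v$ in $w$, and put
$$m_n(v)=\frac1{np_n}\sum_{w\in L_n}\operatorname{occ}(v,w).$$
Pass to a subsequence along which every $m_n(v)$ converges. We have $\sum_am_n(a)=1$, and both $\sum_am_n(av)$ and $\sum_am_n(va)$ are within $1/n$ of $m_n(v)$. So the limits are the cylinder masses of an invariant probability measure $m$ on $X$.

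*Proof of 1.* The number of words of $L_n$ in which $v$ follows the first $i$ letters is at most
$$p_i\,p_{n-i-|v|}\le C^2e^{(n-|v|)h}\le C^2e^{-|v|h}p_n .$$
This proves 1.

Let $H_n(\nu)$ be the entropy of the partition into cylinders of length $n$. By 1, $H_n(m)\ge nh-2\log C$, so $m$ has entropy $h$. By subadditivity, every invariant measure $\nu$ of entropy $h$, including $m$, satisfies
$$nh\le H_n(\nu)\le\log p_n\le nh+\log C.\tag{6}$$

*Proof of 2.* Fix $v$. Let $U_n$ be the set of $w\in L_n$ with $\operatorname{occ}(v,w)\ge n\,\nu[v]/2$, and put $\theta_n=\sum_{w\in U_n}\nu[w]$. The ergodic theorem gives $\theta_n\to1$. Splitting $L_n$ into $U_n$ and its complement gives
$$H_n(\nu)\le\log2+\theta_n\log\#U_n+(1-\theta_n)\log p_n .$$
With (6), this yields $\theta_n\log(p_n/\#U_n)\le\log(2C)$. Hence $\liminf\#U_n/p_n\ge1/(2C)$, and the definition of $m$ gives $m[v]\ge\nu[v]/(4C)$. Since $v$ is arbitrary, $\nu\le4Cm$.

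*Proof of 3.* Let $\eta$ be the image of $(m^-\otimes m^+)|_G$ under $(\alpha,\beta)\mapsto\alpha u\beta$. It is a measure on $X$. By 1, it gives each cylinder of length $n$, in any position, mass at most $be^{-nh}\le bC/p_n$, where $b=C^4e^{|u|h}$.

Fix a cylinder $[v]$ in any position. There are $n-|v|+1$ windows of length $n$ containing its coordinates. Decompose $[v]$ into cylinders over each window, and add the results:
$$(n-|v|+1)\,\eta[v]\le\frac{bC}{p_n}\sum_{w\in L_n}\operatorname{occ}(v,w)=bC\,n\,m_n(v).$$
In the limit $\eta\le bC\,m$, which proves 3.

*Proof of 4.* Let $\psi_n$ be the density of $m$ with respect to $m^-\otimes m^+$ on the finite σ-algebra generated by the coordinates $-n+1,\dots,n$. These densities form a martingale, and (6) gives
$$\int\psi_n\log\psi_n\,d(m^-\otimes m^+)=2H_n(m)-H_{2n}(m)\le2\log C .$$
So the martingale is uniformly integrable. Its $L^1$ limit is a density for $m$. ∎

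## 7. Proof of Theorem 1

By Proposition 7, we may apply Proposition 8 to the billiard subshift. Let $m$ be the resulting measure, and put $\mu=\pi_*m$.

### Step 1. Singular orbits are negligible

Let $\Gamma$ be the set of points whose orbit meets $S_0$ at two different times. Each $S_0\cap T^{-k}S_0$, $k\ge1$, is finite by (F2), so $\Gamma$ is countable. An ergodic $T$-invariant measure not carried by $M'$ charges $S_0$. By Poincaré recurrence it charges $\Gamma$. It is therefore carried by a periodic orbit and has entropy zero.

We next show that $m(c(M'))=1$. If $\pi\xi=z$, then $z$ lies in the closure of $Z^+_{\xi_1\dots\xi_n}$. So (d) and Proposition 8(1) give
$$m(\pi^{-1}z)\le K(n+1)C^2e^{-nh}\longrightarrow0.$$
Hence $m(\pi^{-1}\Gamma)=0$.

Write $\xi\in X$ as $\lim c(x_i)$, so that $\pi\xi=\lim x_i$ and $\pi\sigma\xi=\lim Tx_i$. Along a subsequence, the flights from $x_i$ to $Tx_i$ converge to a segment of positive length that meets no scatterer's interior. Any collisions along the way are tangential. Hence $\pi\sigma\xi=T^j\pi\xi$ for some $j\ge1$. If $\pi\xi\notin S$, continuity gives this with $j=1$.

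Apply Poincaré recurrence to $\sigma$. For almost every $\xi\in\pi^{-1}S$, the $T$-orbit of $\pi\xi$ visits $S$ at infinitely many times, so $\pi\xi\in\Gamma$. Thus $m(\pi^{-1}S)=0$. For almost every $\xi$, therefore, the points $\pi\sigma^k\xi$, $k\in\mathbb Z$, avoid $S$ and form a $T$-orbit. So $\pi\xi\in M'$.

It follows that $\mu$ is $T$-invariant, and that $c$ is an isomorphism from $(T,\mu)$ to $(\sigma,m)$. The coding also identifies every ergodic $T$-invariant measure of positive entropy with a measure on $X$, whose entropy is at most $h$. By the ergodic decomposition, $\mu$ is an MME. By Proposition 8(2), **it is the only MME provided that $m$ is ergodic.**

### Step 2. Almost every point is interior to both its leaves

The sets defined below by lengths of leaves are obtained from projections of Borel sets, so they are measurable for the completed measures.

By Lemma 4, among the points $x\in M'$ with a given past, at most two fail to be interior points of $W^u(x)$. By Proposition 8(1), $m^+$ has no atoms. Fubini's theorem shows that the codes of all these exceptional points form an $(m^-\otimes m^+)$-null set. By Proposition 8(4), this set is $m$-null. The same argument applies to $W^s$, with at most $2|A|$ exceptional points for each future.

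### Step 3. Local product structure

By Step 2 and inner regularity, $\mu$ is carried by countably many compact sets $E\subset M'$ of positive measure with the following properties, for some $\varepsilon=\varepsilon(E)>0$:

- $E$ lies in one symbol and has diameter at most $2\varepsilon$;
- both leaves of every $x\in E$ extend $D\varepsilon$ on both sides of $x$.

For $x,y\in E$, (Cr) gives a point of $W^u(x)\cap W^s(y)$. This point lies in $M'$ and has the past of $x$ and the future of $y$. Hence
$$\{\text{pasts of points of }E\}\times\{\text{futures of points of }E\}$$
is a compact rectangle containing $c(E)$. On it, $m$ and $m^-\otimes m^+$ are equivalent, by Proposition 8(4) and Proposition 8(3) with $u$ empty.

### Step 4. Joining a past to a future, and full support

**Claim.** *Let $F^-$ and $F^+$ be Borel sets of pasts and futures with $m^\pm(F^\pm)>0$. Let $v\in L$ and $s\ge1$. Then there is a word $u$ containing $v$, of length divisible by $s$, such that*
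$$m\{\alpha u\beta:\alpha\in F^-,\ \beta\in F^+\}>0.$$

By Step 2, for $(m^-\otimes m^+)$-almost every $(\alpha,\beta)$ there are a compact u-curve $V$ whose points have past $\alpha$ and a compact s-curve $W$ whose points have future $\beta$, both disjoint from $S$.

Apply Lemma 5 to $V$ and a compact s-curve in the open set $Z_v^+\setminus S$. This gives $j$ and a compact subarc $V_1\subset V$ whose images avoid $S$ up to time $j$, with $T^jV_1\subset Z_v^+$. Now apply Lemma 5 to $T^jV_1$ and $W$. For every large $n$ we obtain a point of $M'$ with code $\alpha u\beta$, where $|u|=n$ and $u$ contains $v$. Take $n$ divisible by $s$.

There are only countably many words. So a single such $u$ satisfies $\alpha u\beta\in X$ on a subset of $F^-\times F^+$ of positive product measure. Proposition 8(3) proves the claim.

In particular, $m[v]>0$ for every $v\in L$. Since $\pi$ is continuous and has dense image, $\mu$ is positive on every nonempty open set.

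### Step 5. The tail is trivial, and the MME is unique

Let $\mathcal T$ be the tail σ-algebra of $m$. By the Rokhlin–Sinai theorem, each $E\in\mathcal T$ agrees modulo $m$ both with a set $\{\text{past}\in E^-\}$ and with a set $\{\text{future}\in E^+\}$.

Suppose that $\mathcal T$ has no atom. Then for every $\varepsilon>0$ there is a finite partition into sets $E_i\in\mathcal T$ of measure less than $\varepsilon$. The set $\bigcup_iE_i^-\times E_i^+$ has $m$-measure one, but its product measure is at most $\sum_im(E_i)^2<\varepsilon$. For small $\varepsilon$ this contradicts Proposition 8(4).

So $\mathcal T$ has an atom $E$. Its shifts are atoms of the same measure, so $\sigma^sE=E$ modulo $m$ for some $s\ge1$. If $m(E)<1$, apply the Claim with $F^-=E^-$ and with $F^+$ the complement of $E^+$. It gives $m(E\setminus\sigma^{-|u|}E)>0$ with $|u|$ divisible by $s$, a contradiction.

Thus $\mathcal T$ is trivial. In particular $m$ is ergodic, and by Step 1, $\mu$ is the unique MME.

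### Step 6. The Bernoulli property

Let $\psi(\alpha,\beta)$ be the density of $m$ with respect to $m^-\otimes m^+$. The joint law of $(\xi_k)_{k\le0}$ and $(\xi_k)_{k\ge n}$ has density
$$\psi^{(n)}(\alpha,\cdot)=\mathbb E_{m^+}\big[\psi(\alpha,\cdot)\mid\xi_k,\ k\ge n\big]$$
with respect to the product of their laws. The tail is trivial, so for almost every $\alpha$ the reverse martingale theorem gives
$$\psi^{(n)}(\alpha,\cdot)\longrightarrow\int\psi(\alpha,\beta)\,dm^+(\beta)=1\quad\text{in }L^1(m^+).$$
These $L^1$ distances are at most $2$. Integrating over $\alpha$ gives $\|\psi^{(n)}-1\|_1\to0$. Hence $m$ is weak Bernoulli. So $\mu$ is Bernoulli, and in particular mixing of all orders. This completes the proof of Theorem 1. ∎

## Appendix. Growth of unstable curves

The following is the second theorem of [CD]. It was not used above. By Lemma 3, $h$ is the growth rate of the number of cells, which is the topological entropy of $T$ as defined in [BD].

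**Proposition 9.** *For every $\delta_0>0$ there is $C'$ such that every u-curve $V$ with $|V|\ge\delta_0$ satisfies $e^{nh}/C'\le|T^nV|\le C'e^{nh}$ for all $n\ge0$. Here $|T^nV|$ is the total length of the pieces of $T^nV$.*

*Proof.* The set $S_1$ cuts $V$ into a bounded number of arcs. So, after decreasing $\delta_0$, we may assume that $V$ avoids $S_1$; the upper bound will not use $\delta_0$. By (b), each nonempty $V_w=V\cap Z_w^+$ is an arc, and $T^{|w|+1}V_w$ is a u-curve. Proposition 7 now gives the upper bound.

Let $p_n(V)$ count the $w\in L_n$ with $V_w\ne\emptyset$. This number is nondecreasing in $n$. With $\delta$ as in §5, let $q_n(V)$ count those $w$ with $\operatorname{diam}T^{n+1}V_w>3\delta$, and put $q_0(V)=1$. The proof of (4) applies unchanged to $p_n(V)$ and $q_n(V)$.

By Proposition 7, the terms of (4) with $k<n-k_0$ contribute $O(e^{nh}e^{-k_0h/2})$. This gives the following implication, with $k_0$ and $b'>0$ depending only on $b>0$.

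(†) If $p_n(V)\ge be^{nh}$ for all $n$, then for each $n>k_0$ some $k\in[n-k_0,n]$ has $q_k(V)\ge b'e^{nh}$.

The same implication holds for $p_n$ and $q_n$, where the hypothesis is true with $b=1$. Take the resulting $k$. Corollary 6, at scale $\min(\delta,\delta_0)$, connects $V$ in some time $j\le N$ to each of the $q_k$ forward cells of order $k+1$ and diameter greater than $3\delta$. One value of $j$ serves at least $q_k/N$ of them. Hence
$$p_{n+N}(V)\ge p_{k+j}(V)\ge q_k/N\ge\text{const}\cdot e^{nh}.$$

So the hypothesis of (†) holds for $V$, with $b$ depending only on $\delta_0$. For $n>k_0$ and the $k$ given by (†), (F1) yields
$$|T^{n+1}V|\ge C_0^{-1}|T^{k+1}V|\ge3\delta C_0^{-1}b'e^{nh}.$$
For the remaining $n$, use $|T^nV|\ge|V|/C_0$. ∎

## References

[BD] V. Baladi and M. F. Demers, *On the measure of maximal entropy for finite horizon Sinai billiard maps*, J. Amer. Math. Soc. 33 (2020), 381–449.

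[Be] H. Berbee, *Periodicity and absolute regularity*, Israel J. Math. 55 (1986).

[Bo] R. Bowen, *Some systems with unique equilibrium states*, Math. Systems Theory 8 (1974/75).

[Br] R. C. Bradley, *On the strong mixing and weak Bernoulli conditions*, Z. Wahrsch. Verw. Gebiete 51 (1980).

[Ca] J. Carrand, *A direct proof of the existence of MME for finite horizon Sinai billiards*, arXiv:2403.13626.

[CD] V. Climenhaga and J. Day, *Every finite horizon Sinai billiard map has a unique measure of maximal entropy*, arXiv:2604.25881.

[Ch] N. Chernov, *Sinai billiards under small external forces*, Ann. Henri Poincaré 2 (2001).

[CM] N. Chernov and R. Markarian, *Chaotic Billiards*, Math. Surveys Monogr. 127, Amer. Math. Soc., 2006.

[FO] N. A. Friedman and D. S. Ornstein, *On isomorphism of weak Bernoulli transformations*, Adv. Math. 5 (1970).

[Le] F. Ledrappier, *Sur la condition de Bernoulli faible et ses applications*, in Théorie ergodique, Lecture Notes in Math. 532, Springer, 1976.

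[LOP] Y. Lima, D. Obata and M. Poletti, *Measures of maximal entropy for non-uniformly hyperbolic maps*, arXiv:2405.04676.

[Pa] R. Pavlov, *On subshifts with slow forbidden word growth*, arXiv:1912.06315.

[RS] V. A. Rokhlin and Ya. G. Sinai, *Construction and properties of invariant measurable partitions*, Dokl. Akad. Nauk SSSR 141 (1961).

[SC] Ya. G. Sinai and N. I. Chernov, *Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls*, Russian Math. Surveys 42 (1987).

[Si] Ya. G. Sinai, *Dynamical systems with elastic reflections*, Russian Math. Surveys 25 (1970).
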